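\documentclass[a4paper, 10pt]{amsart}

\title{Embedding graph manifold groups in three trees, one block at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}

\newcommand{\tilM}{\widetilde{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\asdim}{asdim}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Hume and Sisto that universal covers of graph manifolds admit quasi-isometric embeddings into a product of three trees. The universal cover is replaced by a graph, which a single induction embeds isometrically. The Kapovich--Leeb reduction to flip manifolds is not assumed.
\end{abstract}
\maketitle

By a graph manifold we mean a compact, connected, irreducible $3$-manifold whose boundary is a possibly empty union of tori and Klein bottles, and whose geometric decomposition has no hyperbolic piece. As is customary, Nil and Sol manifolds are left out; we return to them below. A graph manifold is thus either Seifert fibred or \emph{non-geometric}, meaning that its geometric decomposition is non-trivial. For background see \cite{Sc83}, \cite{KL98} and \cite{BN08}.

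The purpose of this note is to simplify the proof of the following result.

\begin{thm}[Hume--Sisto \cite{HS13}]\label{main}
For every graph manifold $M$ there is a quasi-isometric embedding of the universal cover $\tilM$ into a product of three simplicial trees.
\end{thm}

The proof in \cite{HS13} starts from the theorem of Kapovich and Leeb \cite{KL98} that $\tilM$ may be replaced, up to quasi-isometry, by the universal cover of a flip manifold. It then retracts surfaces onto trees, forms quotients of unions of these trees, and estimates distances by constructing explicit paths. Smirnov's version \cite{Sm13}, which extends to higher dimensions, also uses a bilipschitz extension theorem from \cite{BN08}. Here we cut a finite cover of $M$ into copies of $(\text{pair of pants})\times S^1$, so that all blocks are identical and all gluings are integral. The flip reduction then becomes a count along geodesics in a tree (Step 2), and one induction produces the trees, the map and an exact equality of distances (Step 3). Apart from textbook facts, we quote only a topological lemma on finite covers.

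Our trees are discrete analogues of those in \cite{HS13}. The idea of changing the fibre coordinate is due to Kapovich and Leeb. We do it with a weighted version of Brooks' counting functions \cite{Br81}; quasimorphisms play a similar role in \cite{HRSS22}. The projection in Step 3 appears in Smirnov's inductive distance estimate, and is the usual gate for amalgams of median graphs, see for instance \cite{BCE15}.

As in \cite{HS13}, the theorem determines the Assouad--Nagata dimension $\dim_{AN}$ and its asymptotic version $\asdim_{AN}$, as conjectured in \cite{Sm10}.

\begin{cor}
Every closed non-geometric graph manifold $M$ satisfies
\[\dim_{AN}\tilM=\asdim_{AN}\tilM=3.\]
\end{cor}
\begin{proof}
A product of three trees has Assouad--Nagata dimension at most $3$ \cite{LS05}, so Theorem \ref{main} gives $\asdim_{AN}\tilM\leq 3$. At small scales the required covers lift from the compact $3$-manifold $M$, so $\dim_{AN}\tilM\leq 3$ as well. Both dimensions are at least the asymptotic dimension, which is at least $3$ because $M$ is closed and aspherical \cite{BD08}.
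\end{proof}

Read literally, the definition in \cite{HS13} also admits Nil and Sol manifolds and connected sums, none of which is treated by the proof there. Connected sums of graph manifolds can be allowed in Theorem \ref{main}, because its conclusion passes to free products \cite[Section 5]{MS13}. For Nil the conclusion is false \cite{Pa01}. Sol is listed in \cite[Section 5]{MS13} as requiring three or four trees, and we do not settle that case.

\begin{qu}
Do three trees suffice for \textup{Sol}\textup{?}
\end{qu}

\subsection*{Proof of Theorem \ref{main}}
We regard $\Z$ as a line with unit edges. Products of graphs are Cartesian, so distances add over the factors. Replacing $M$ by a finite cover, we may assume the following.
\begin{itemize}
\item[$(*)$] $M$ is made from finitely many copies of $(\text{pair of pants})\times S^1$ by gluing some of the boundary tori in pairs. The first homology of each gluing torus has a chosen basis which contains, up to sign, the fibre of each side.
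\end{itemize}
Indeed, by \cite[Lemma 2.1]{KL98}, a non-geometric graph manifold has an orientable finite cover whose Seifert pieces are circle bundles over orientable surfaces of genus at least $2$, and in which fibres of adjacent pieces have intersection number $\pm1$. A Seifert manifold with hyperbolic base orbifold is finitely covered by an orientable circle bundle over an orientable hyperbolic surface \cite{Sc83}. In both cases we cut the base surfaces into pairs of pants; across each new torus the two fibres agree. For any other graph manifold $\pi_1M$ is virtually $\Z^k$ with $k\leq 3$, and the theorem is clear.

\medskip
\noindent{\bf Step 1. The graph.}\par
A pair of pants deformation retracts onto the graph $\Theta$ formed by two vertices and three edges joining them, and its boundary circles go to the three circuits of length $2$. Take $S^1=\R/2\Z$. Each boundary torus becomes $\R^2/2\Z^2$, and up to homotopy each gluing is given by a matrix in $GL_2(\Z)$. So $M$ is homotopy equivalent to a graph of spaces, made of copies of $\Theta\times S^1$ joined by the mapping cylinders of these matrices. The integer points in its universal cover are the vertices of the following graph $X$.

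Let $T$ be the trivalent tree covering $\Theta$, and call the lifts of the three circuits \emph{boundary lines}. For each vertex of the Bass--Serre tree $T_0$ there is a \emph{block} $T\times\Z$. A \emph{plane} in a block is a subgraph $\ell\times\Z\cong\Z^2$, where $\ell$ is a boundary line. Each edge of $T_0$ gives a \emph{gluing}, that is, an affine bijection $g\colon P\to P'$ between planes in the two corresponding blocks, and no plane is used twice. We join each vertex $p\in P$ to $g(p)$ by an edge, called a \emph{rung}.

The group $\pi_1M$ acts freely on the connected graph $X$ with finite quotient, so $X$ is quasi-isometric to $\tilM$.

\medskip
\noindent{\bf Step 2. The gluings can be straightened.}\par
Call a gluing \emph{straight} if its linear part is a signed permutation matrix. Equivalently, it is a product of two isomorphisms of lines, possibly followed by the exchange of the factors. (For a flip manifold all gluings can be taken straight from the start, so a reader who grants the flip reduction may skip this step.)

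Let $\ell$ be an oriented boundary line in some block. If $\ell\times\Z$ is glued, the basis from $(*)$ reads $\pm(0,1),\pm(1,s)$ in this plane, for an integer $s$ which we call the \emph{slope} of $\ell$. Otherwise we give $\ell$ slope $0$. Reversing $\ell$ changes the sign of its slope. There are finitely many gluing tori, so all slopes have absolute value at most some $S$.

A \emph{turn} is a non-backtracking path of length $2$ in $T$. It lies in exactly one boundary line, because any two edges of $\Theta$ form exactly one circuit. Give it the slope of that line, oriented in the direction of the turn. In each block, fix a vertex $o\in T$ and put
\[\varphi(x)=\text{the sum of the slopes of all turns in the geodesic from $o$ to $x$}.\]
The values of $\varphi$ at adjacent vertices differ by at most $S$. Parametrise a boundary line $\ell$ of slope $s$ so that $\ell(0)$ is its closest vertex to $o$. For $t\neq0$, the turns from $o$ to $\ell(t)$ are those from $o$ to $\ell(0)$, at most one centred at $\ell(0)$, and $|t|-1$ further turns of slope $\operatorname{sign}(t)s$. Hence
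\begin{equation}\label{shear}
|\varphi(\ell(t))-\varphi(\ell(0))-st|\leq 2S\qquad\text{for all }t\in\Z.
\end{equation}

Define a bijection $\Phi$ of each block, and a bijection $\sigma_P$ of each plane $P=\ell\times\Z$, by
\[\Phi(x,z)=(x,\,z-\varphi(x)),\qquad \sigma_P(\ell(t),z)=(\ell(t),\,z-\varphi(\ell(0))-st).\]
Let $Y$ be the graph with the same blocks as $X$, in which each gluing $g\colon P\to P'$ is replaced by $\sigma_{P'}\,g\,\sigma_P^{-1}$. The linear parts of $\sigma_P$ and $\sigma_{P'}$ take the basis from $(*)$ to the standard basis, up to signs and order, so every gluing of $Y$ is straight. By \eqref{shear}, $\Phi^{\pm1}$ is within $2S$ of $\sigma_P^{\pm1}$ on $P$. Thus $\Phi\colon X\to Y$ and its inverse send the ends of a rung to vertices at distance at most $4S+1$, and the ends of any other edge to vertices at distance at most $S+1$. So $X$ is quasi-isometric to $Y$.

\medskip
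\noindent{\bf Step 3. The straightened graph embeds isometrically.}\par
We construct trees $T_1,T_2$ and a map $f\colon Y\to T_0\times T_1\times T_2$ such that:
\begin{itemize}
\item[(a)] on the block of $v\in T_0$, the map $f$ sends $(x,z)$ to $(v,\alpha(x),\beta(z))$ or to $(v,\beta(z),\alpha(x))$, for some embeddings $\alpha$ of $T$ and $\beta$ of $\Z$ as subtrees; and the two ends of any rung have the same coordinates in $T_1\times T_2$;
\item[(b)] $d(f(p),f(q))\geq d_Y(p,q)$ for all vertices $p,q$.
\end{itemize}
By (a), $f$ sends edges to edges, so (b) makes it an isometric embedding. Note that (b) follows from (a) when $p$ and $q$ lie in the same block.

List the blocks so that each one after the first is adjacent to exactly one earlier block. For the first block take $T_1=T$, $T_2=\Z$ and the obvious map. Suppose that (a) and (b) hold on the blocks preceding that of $w$, and that the block of $w$ is attached along its plane $\ell\times\Z$ to the earlier block of $v$, by the gluing $g$. Since $g$ is straight, (a) shows that, possibly after exchanging the names of $T_1$ and $T_2$,
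\[f(g(x,z))=(v,\alpha(x),\beta(z))\qquad\text{for }(x,z)\in\ell\times\Z,\]
for some embeddings $\alpha\colon\ell\to T_1$ and $\beta\colon\Z\to T_2$. Enlarge $T_1$ by attaching a new copy of $T$ along $\alpha$. The result is a tree in which the old distances are unchanged. On the new block put
\[f(x,z)=(w,x,\beta(z)),\]
so that (a) continues to hold.

To check (b), let $p=(x,z)$ lie in the new block and $q$ in an earlier one. Let $x'$ be the vertex of $\ell$ closest to $x$, and let $p'=g(x',z)$. In $T_1$, every path from $x$ to the old tree passes through $x'=\alpha(x')$. In $T_0$, every path from $w$ to an earlier vertex passes through $v$. In $T_2$, the points $f(p)$ and $f(p')$ have the same coordinate. Therefore
\begin{align*}
d(f(p),f(q))&=d_T(x,x')+1+d(f(p'),f(q))\\
&\geq d_Y(p,p')+d_Y(p',q)\ \geq\ d_Y(p,q).
\end{align*}
Taking increasing unions gives $T_1$, $T_2$ and $f$. Since $\tilM$ is quasi-isometric to $Y$, the theorem follows. \qed

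\begin{thebibliography}{HRSS22}

\bibitem[BCE15]{BCE15}
H.-J.~Bandelt, V.~Chepoi, and D.~Eppstein.
\newblock Ramified rectilinear polygons: coordinatization by dendrons.
\newblock {\em Discrete Comput. Geom.}, 54(4):771--797, 2015.

\bibitem[BD08]{BD08}
G.~Bell and A.~Dranishnikov.
\newblock Asymptotic dimension.
\newblock {\em Topology Appl.}, 155(12):1265--1296, 2008.

\bibitem[BN08]{BN08}
J.~Behrstock and W.~Neumann.
\newblock Quasi-isometric classification of graph manifold groups.
\newblock {\em Duke Math. J.}, 141(2):217--240, 2008.

\bibitem[Bro81]{Br81}
R.~Brooks.
\newblock Some remarks on bounded cohomology.
\newblock In {\em Riemann surfaces and related topics}, volume~97 of {\em Ann. of Math. Stud.}, pages 53--63. Princeton Univ. Press, 1981.

\bibitem[HRSS22]{HRSS22}
M.~Hagen, J.~Russell, A.~Sisto, and D.~Spriano.
\newblock Equivariant hierarchically hyperbolic structures for $3$-manifold groups via quasimorphisms.
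\newblock arXiv:2206.12244, 2022.

\bibitem[HS13]{HS13}
D.~Hume and A.~Sisto.
\newblock Embedding universal covers of graph manifolds in products of trees.
\newblock {\em Proc. Amer. Math. Soc.}, 141(10):3337--3340, 2013.

\bibitem[KL98]{KL98}
M.~Kapovich and B.~Leeb.
\newblock $3$-manifold groups and nonpositive curvature.
\newblock {\em Geom. Funct. Anal.}, 8(5):841--852, 1998.

\bibitem[LS05]{LS05}
U.~Lang and T.~Schlichenmaier.
\newblock Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions.
\newblock {\em Int. Math. Res. Not.}, (58):3625--3655, 2005.

\bibitem[MS13]{MS13}
J.~Mackay and A.~Sisto.
\newblock Embedding relatively hyperbolic groups in products of trees.
\newblock {\em Algebr. Geom. Topol.}, 13(4):2261--2282, 2013.

\bibitem[Pau01]{Pa01}
S.~Pauls.
\newblock The large scale geometry of nilpotent Lie groups.
\newblock {\em Comm. Anal. Geom.}, 9(5):951--982, 2001.

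\bibitem[Sco83]{Sc83}
P.~Scott.
\newblock The geometries of $3$-manifolds.
\newblock {\em Bull. London Math. Soc.}, 15(5):401--487, 1983.

\bibitem[Smi10]{Sm10}
A.~Smirnov.
\newblock The linearly controlled asymptotic dimension of the fundamental group of a graph manifold.
\newblock {\em Algebra i Analiz}, 22(2):185--203, 2010.

\bibitem[Smi13]{Sm13}
A.~Smirnov.
\newblock Quasi-isometric embedding of the fundamental group of an orthogonal graph-manifold into a product of metric trees.
\newblock {\em St. Petersburg Math. J.}, 24(5):811--821, 2013.

\end{thebibliography}

\end{document}
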